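# Every Precoding of a Reed–Muller Code Achieves Erasure Capacity, with Applications to PAC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**—Polarization-adjusted convolutional (PAC) codes with the Reed–Muller (RM) rate profile come close to the finite-length limits in simulations. Existing capacity proofs do not cover them, because the profile does not follow channel polarization and the precoder removes the symmetry used for RM codes. We prove that the RM profile achieves the capacity of the binary erasure channel, with vanishing block error probability, under *every* causal precoder, linear or not. The proof rests on an entropy inequality that involves only the row weights of the polar transform. We also prove that no linear precoder increases the weight enumerator polynomial on $[0,1]$, for any profile. We then consider general binary memoryless symmetric channels under maximum-likelihood decoding. PAC codes of length $N$ with the RM profile achieve capacity for every convolution of memory $2^{o(\sqrt{\log N})}$. With a random convolution of full length, they attain the optimal dispersion.

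**Index Terms**—PAC codes, Reed–Muller codes, polar codes, precoding, rate profile, weight distribution, channel capacity, dispersion.

## I. Introduction

Polar codes [1] achieve the capacity of binary memoryless symmetric (BMS) channels. At short lengths they are improved by list decoding [2] and by precoding the input of the polar transform. The best known example is the $(128,64)$ PAC code of Arıkan [3]. It combines the RM rate profile with a short convolution, and its simulated error rate is close to the normal approximation of [4].

The theory of precoding has concentrated on low-weight codewords. In [5], it was shown that an upper-triangular precoder cannot lower the minimum distance. Minimum-weight codewords were counted for decreasing monomial codes in [6]. Rowshan, Dau and Viterbo [7] described them as sums of rows of the polar transform and examined how a convolution removes some of them; see also [8]. Average spectra under random precoding were studied in [9], [10]. These results describe performance at low noise. They do not determine how much noise a precoded code tolerates, or whether a poorly chosen precoder can move the threshold away from capacity.

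Neither of the two standard routes to capacity answers this question. Polarization does not apply, since the RM profile contains a constant fraction of nearly useless bit-channels [11]. RM codes themselves achieve capacity on the binary erasure channel (BEC) [12] and on all BMS channels [13], [14]. However, these proofs and their later developments [15], [16] use the permutation group of the code. PAC codes are in general not invariant even under lower-triangular affine maps [17]. We know of no earlier proof that they achieve capacity with the RM profile on any nontrivial channel.

In this work, we show that on the BEC the row weights alone guarantee capacity. Our contributions are as follows.

- We bound the conditional entropy of any precoded code on the BEC in terms of its row weights (Theorem 1). It follows that the RM profile achieves erasure capacity under every precoder (Theorem 2). The identity precoder gives a short proof, without symmetry, of the RM capacity theorem of [12].
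- We prove that linear precoding never increases the weight enumerator polynomial on $[0,1]$ (Theorem 3). This extends the known comparisons of minimum distance and error coefficient to the whole union bound.
- We prove that PAC codes with the RM profile achieve capacity on every BMS channel, for every convolution of memory $2^{o(\sqrt{\log N})}$ (Theorem 4). This result uses the theorem of Abbe and Sandon [14].
- We prove that a random convolution of full length attains the optimal dispersion on every BMS channel (Theorem 5).

All results concern maximum-likelihood (ML) decoding. For a worst-case linear precoder of long memory on a channel other than the BEC, we prove reliability only below the cutoff rate.

**Paper Outline:** Section II fixes notation. Section III treats the erasure channel and Section IV the weight enumerator. Sections V and VI treat short and long convolutions on BMS channels, and Section VII concludes. The Appendix proves a known enumerator bound (Appendix A) and Theorem 5 (Appendix B).

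## II. Preliminaries

### A. Basic Concepts in Coding Theory

Logarithms are to base 2, and $Q$ is the Gaussian tail function. We write $\mathrm w(\cdot)$ for Hamming weight and
$$A(\mathcal C;z)=\sum_{\mathbf x\in\mathcal C}z^{\mathrm w(\mathbf x)}$$
for the weight enumerator of a code $\mathcal C$.

A BMS channel $W$ has capacity $I(W)$, Bhattacharyya parameter $Z(W)$ and cutoff rate $R_0(W)=1-\log(1+Z(W))$. The ML block error probability $P_e$ of a linear code does not depend on the transmitted word, and
$$P_e\le A(\mathcal C;Z(W))-1. \tag{1}$$

For a random binary vector $\mathbf X$, let $h_p(\mathbf X)=H(\mathbf X\mid\mathbf Y)$, where $\mathbf Y$ is the output of $\mathrm{BEC}(p)$. This is nondecreasing in $p$. For a discrete $\mathbf D$, we write $h_p(\mathbf X\mid\mathbf D)$ for the average of $h_p$ over the conditional laws of $\mathbf X$ given $\mathbf D$.

Every distribution $P$ satisfies $1-\max P\le-\log\max P\le H(P)$. Hence, for a uniform codeword $\mathbf X$ sent over $\mathrm{BEC}(p)$,
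$$P_e\le h_p(\mathbf X). \tag{2}$$

### B. The Polar Transform and Reed–Muller Profiles

Let $N=2^n$, and let $\mathcal S_i$ be the set of positions of the ones in the binary expansion of $i$. The polar transform is $\mathbf G_N=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes n}$. Its rows $\mathbf g_0,\dots,\mathbf g_{N-1}$ satisfy (see [7, Appendix C])
$$g_{i,c}=1\iff\mathcal S_c\subseteq\mathcal S_i,\qquad \mathrm w(\mathbf g_i)=2^{|\mathcal S_i|}. \tag{3}$$
If $\mathbf u=(\mathbf u',\mathbf u'')$ and $\mathbf u\mathbf G_N=(\mathbf x',\mathbf x'')$ are split into halves, then
$$\mathbf x'+\mathbf x''=\mathbf u'\mathbf G_{N/2},\qquad \mathbf x''=\mathbf u''\mathbf G_{N/2}. \tag{4}$$

The rows indexed by $\mathcal I_n(s)=\{i:|\mathcal S_i|\ge s\}$ span $\mathrm{RM}(n-s,n)$. Its rate is $\rho_n(s)=\Pr(\Lambda_n\ge s)$, where $\Lambda_n\sim\mathrm{Bin}(n,1/2)$. Each value of $\Lambda_n$ has probability at most $1/\sqrt n$, so
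$$\rho_n(s-j)\le\rho_n(s)+j/\sqrt n\qquad(j\ge0). \tag{5}$$

An *RM profile* of size $K$ consists of $K$ indices with the largest row weights, with ties broken arbitrarily. It lies between $\mathcal I_n(s+1)$ and $\mathcal I_n(s)$ for some $s$, and then $\rho_n(s)\le K/N+1/\sqrt n$.

We use the following result only in Section V.

**Proposition 1** ([14, Theorem 1]). *Consider RM codes of lengths $2^n\to\infty$ whose rates have limit superior less than $I(W)$. Their ML block error probability on the BMS channel $W$ is $2^{-2^{\Omega(\sqrt n)}}$.*

### C. Precoding

**Definition 1.** A *precoder* is a map $\mathbf v\mapsto\mathbf u$ of the form
$$u_i=v_i+f_i(v_0,\dots,v_{i-1}),$$
with arbitrary Boolean functions $f_i$. The precoded code with profile $\mathcal I$ consists of the words $\mathbf u\mathbf G_N$ obtained from all $\mathbf v$ supported in $\mathcal I$.

A precoder is invertible on every prefix. The code therefore has $2^{|\mathcal I|}$ words, and for $i\notin\mathcal I$ the bit $u_i$ is a function of $u_0^{i-1}$.

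A *linear* precoder is $\mathbf u=\mathbf v\mathbf T$, with $\mathbf T$ upper triangular with unit diagonal. We denote the resulting code by $\mathcal C(\mathcal I,\mathbf T)$, or by $\mathcal C(\mathcal I)$ when $\mathbf T$ is the identity. The precoder has *memory* at most $\nu$ if $T_{j,i}=0$ whenever $i-j>\nu$. PAC codes are the Toeplitz case $u_i=\sum_{j\ge0}c_jv_{i-j}$, with $c_0=1$.

The *leading index* of a nonzero vector is the position of its first one. A linear precoder preserves leading indices. Conversely, row echelon form shows that every linear code $\mathcal C$ of length $N$ equals some $\mathcal C(\mathcal I,\mathbf T)$. Here $\mathcal I$ is the set of leading indices of $\mathcal C\mathbf G_N^{-1}$, which we call the profile of $\mathcal C$.

## III. Precoded Codes on the Erasure Channel

### A. Splitting the Erasure Channel

One polarization step turns $\mathrm{BEC}(p)$ into channels with erasure probabilities $2p-p^2$ and $p^2$. The next lemma shows that any less extreme split with the same average is also valid, for every input distribution.

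**Lemma 1.** *Let $0\le a\le b\le1$ and $p=(a+b)/2$, and suppose that $a\ge p^2$. Let $\mathbf X=(\mathbf X',\mathbf X'')$ be any random binary vector split into halves. Put $\mathbf D=\mathbf X'+\mathbf X''$ and $\mathbf B=\mathbf X''$. Then*
$$h_p(\mathbf X)\le h_b(\mathbf D)+h_a(\mathbf B\mid\mathbf D). \tag{6}$$

*Proof.* Let $\mathcal A$ be the random set of unerased positions, and put $F(\mathcal A)=H(\mathbf X_{\mathcal A})$ for each fixed set. Then $h_p(\mathbf X)=H(\mathbf X)-\mathbb E F(\mathcal A)$.

Group the positions into the pairs $\{j',j''\}$ carrying $X'_j$ and $X''_j$. Keep different pairs independent, but change the erasure law within each pair as follows.

| Erased positions | Both | $j'$ only | $j''$ only | Neither |
|---|---|---|---|---|
| Original law | $p^2$ | $p(1-p)$ | $p(1-p)$ | $(1-p)^2$ |
| New law | $a$ | $p-a$ | $p-a$ | $1-b$ |

With $\kappa=a-p^2\ge0$, the two outer entries increase by $\kappa$ and the two inner entries decrease by $\kappa$.

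Change one pair at a time, and let $\mathcal A_0$ be the unerased set outside that pair. The change in $\mathbb EF$ is $\kappa$ times the expectation of
$$F(\mathcal A_0)+F(\mathcal A_0\cup\{j',j''\})-F(\mathcal A_0\cup\{j'\})-F(\mathcal A_0\cup\{j''\}).$$
This expression equals $-I(X'_j;X''_j\mid\mathbf X_{\mathcal A_0})\le0$. The new law therefore gives a conditional entropy at least as large as the original law.

Under the new law, let $\mathcal A_1$ be the set of pairs with both positions unerased, and $\mathcal A_2$ the set of pairs with at least one position unerased. The observation determines $\mathbf D_{\mathcal A_1}$. Together with $\mathbf D$, it determines $\mathbf B_{\mathcal A_2}$. For each fixed $\mathcal A$, the chain rule gives
$$H(\mathbf X\mid\mathbf X_{\mathcal A})\le H(\mathbf D\mid\mathbf D_{\mathcal A_1})+H(\mathbf B\mid\mathbf D,\mathbf B_{\mathcal A_2}).$$
The set $\mathcal A_1$ omits each pair independently with probability $b$, and $\mathcal A_2$ does so with probability $a$. Taking expectations proves (6). ∎

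### B. The Row-Weight Bound and Capacity

For $\theta\in[0,1]$, define
$$\pi_n(\theta)=\frac1N\sum_{i=0}^{N-1}\theta^{\mathrm w(\mathbf g_i)}.$$

**Theorem 1.** *Let $\mathbf U$ have any distribution on $\mathbb F_2^N$, and let $\mathbf X=\mathbf U\mathbf G_N$. If $p\le\pi_n(\theta)$, then*
$$h_p(\mathbf X)\le\sum_{i=0}^{N-1}\theta^{\mathrm w(\mathbf g_i)}H(U_i\mid U_0^{i-1}). \tag{7}$$
*In particular, a uniform word of a precoded code with profile $\mathcal I$ satisfies*
$$h_p(\mathbf X)\le\sum_{i\in\mathcal I}\theta^{\mathrm w(\mathbf g_i)}. \tag{8}$$

*Proof.* By monotonicity we may take $p=\pi_n(\theta)$. We use induction on $n$. For $n=0$, both sides of (7) equal $\theta H(U_0)$.

For $n\ge1$, the first $N/2$ rows of $\mathbf G_N$ have the weights of the rows of $\mathbf G_{N/2}$, and the last $N/2$ have twice those weights. Thus $p=(a+b)/2$, where
$$b=\pi_{n-1}(\theta),\qquad a=\pi_{n-1}(\theta^2).$$
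Clearly $a\le b$. The Cauchy–Schwarz inequality gives $a\ge b^2\ge p^2$, so Lemma 1 applies.

By (4), $\mathbf D=\mathbf U'\mathbf G_{N/2}$ and $\mathbf B=\mathbf U''\mathbf G_{N/2}$. Apply the induction hypothesis to $\mathbf U'$ with parameter $\theta$. Apply it also to each conditional law of $\mathbf U''$ given $\mathbf U'$, with parameter $\theta^2$, and average. These bound the two terms of (6) by the two halves of the sum in (7).

For a precoded code, $H(U_i\mid U_0^{i-1})$ is zero for $i\notin\mathcal I$ and at most one otherwise. This gives (8). ∎

**Example 1.** For the RM profile with $(N,K)=(128,64)$, the right side of (8) is $35\theta^{16}+21\theta^{32}+7\theta^{64}+\theta^{128}$, whatever the precoder. The bound is loose at this length. At larger lengths, the logarithms of the row weights spread over a range of order $\sqrt n$, so $\theta^{\mathrm w(\mathbf g_i)}$ is close to 0 or 1 for almost all rows. This yields our main result.

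**Theorem 2.** *Let $n\ge1$, let $\mathcal I\subseteq\mathcal I_n(s)$, and let $k\ge0$ be an integer. Suppose that*
$$p\le1-\rho_n(s)-\frac{k+1}{\sqrt n}.$$
*Then, for every precoder, the code with profile $\mathcal I$ satisfies*
$$P_e\le h_p(\mathbf X)\le|\mathcal I|\,e^{-2^k}$$
*on $\mathrm{BEC}(p)$.*

*Proof.* Put $\theta=\exp(-2^{k-s})$. Each $i\in\mathcal I$ has $\mathrm w(\mathbf g_i)\ge2^s$, so $\theta^{\mathrm w(\mathbf g_i)}\le e^{-2^k}$.

Using $1-e^{-x}\le\min(1,x)$ and (5), we obtain
$$\begin{aligned}
1-\pi_n(\theta)&\le\mathbb E\min\bigl(1,2^{\Lambda_n+k-s}\bigr)\\
&=\rho_n(s-k)+\sum_{j\ge1}2^{-j}\Pr(\Lambda_n=s-k-j)\\
&\le\rho_n(s)+\frac{k+1}{\sqrt n}.
\end{aligned}$$
Hence $p\le\pi_n(\theta)$, and the claim follows from (2) and (8). ∎

**Corollary 1.** *Every precoded code with an RM profile of rate $R$ has $P_e\le1/N$ on $\mathrm{BEC}(p)$ whenever*
$$R\le1-p-\frac{\log n+4}{\sqrt n}.$$
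*If $R\le1-p-\delta$ with $\delta\sqrt n\ge2$, then $P_e\le N\exp(-2^{\delta\sqrt n-3})$.*

*Proof.* Use $\rho_n(s)\le R+1/\sqrt n$ in Theorem 2. Take $k=\lceil\log n\rceil+1$ for the first statement and $k=\lfloor\delta\sqrt n\rfloor-2$ for the second. ∎

**Remark 1.** The row $\mathbf g_i$ is the evaluation vector of a monomial of degree $n-|\mathcal S_i|$, after complementing the variables. Theorem 2 therefore covers every space of Boolean polynomials whose lexicographic *leading* monomials have degree at most $r$. Such a code corrects random erasures up to the Shannon limit of $\mathrm{RM}(r,n)$, whatever its other terms are. This is an analogue for random erasures of the footprint bound on minimum distance [18].

### C. The Connection to Channel Polarization

Choosing $a=p^2$ at every step of Lemma 1 gives the usual successive cancellation bound of [1]. That choice is unsuitable for the RM profile, whose two halves have rates differing by only $O(1/\sqrt n)$. Correlating the erasures within each pair slows polarization until it keeps pace with the profile. The precoder drops out because the chain rule conditions on all earlier bits.

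This step is special to erasures, even for linear codes.

**Example 2.** Take $\mathbf X'=(a_1,a_2,a_3)$ and $\mathbf X''=(a_3,a_1,a_2)$, with independent uniform bits. Then $\mathbf D$ is uniform on the even-weight code. Given $\mathbf D$, the vector $\mathbf B$ is uniform on a coset of the repetition code.

On a binary symmetric channel with crossover probability $q\to0$, the conditional entropies of these three codes are $6q+o(q)$, $3q\log3+o(q)$ and $o(q)$, respectively. Since $6>3\log3$, the analogue of (6) with an equal split fails.

## IV. Impact of Precoding on the Weight Enumerator

We begin with a classical comparison between a code and its cosets (cf. [19]).

**Lemma 2.** *Let $\mathcal D$ be a linear code and let $z_j\in[0,1]$. The sum of $\prod_jz_j^{b_j}$ over $\mathbf b\in\mathbf b_0+\mathcal D$ is largest when $\mathbf b_0=\mathbf 0$.*

*Proof.* By Poisson summation, the sum equals
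$$\frac1{|\mathcal D^\perp|}\sum_{\mathbf y\in\mathcal D^\perp}(-1)^{\mathbf y\cdot\mathbf b_0}\prod_j\bigl(1+(-1)^{y_j}z_j\bigr).$$
Every product is nonnegative. ∎

**Theorem 3.** *For every profile $\mathcal I$, every linear precoder $\mathbf T$ and every $z\in[0,1]$,*
$$A(\mathcal C(\mathcal I,\mathbf T);z)\le A(\mathcal C(\mathcal I);z).$$

*Proof.* Fix $\ell\in[0,n-1]$. Let $\Pi_\ell$ set to zero the entries $u_i$ with $\ell\in\mathcal S_i$. For a subspace $\mathcal U\subseteq\mathbb F_2^N$, define
$$\sigma_\ell\,\mathcal U=\Pi_\ell\,\mathcal U\oplus(\mathcal U\cap\ker\Pi_\ell).$$
We first show that $\sigma_\ell$ cannot decrease the enumerator of $\mathcal U\mathbf G_N$.

For $\mathbf x=\mathbf u\mathbf G_N$ and each $c$ with $\ell\notin\mathcal S_c$, put
$$d_c=x_c+x_{c+2^\ell},\qquad b_c=x_{c+2^\ell}.$$
By (3), $\mathbf d$ is an invertible linear function of $\Pi_\ell\mathbf u$, and $\mathbf b$ is an invertible linear function of $\mathbf u-\Pi_\ell\mathbf u$. Moreover,
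$$z^{\mathrm w(\mathbf x)}=z^{\mathrm w(\mathbf d)}\prod_{c:\,d_c=0}z^{2b_c}. \tag{9}$$

Let $\mathcal D_1$ be the set of vectors $\mathbf d$ arising from $\mathcal U$. Let $\mathcal D_2$ be the set of vectors $\mathbf b$ that occur with $\mathbf d=\mathbf 0$. For each $\mathbf d\in\mathcal D_1$, the accompanying vectors $\mathbf b$ form a coset of $\mathcal D_2$. Replacing $\mathcal U$ by $\sigma_\ell\,\mathcal U$ replaces each of these cosets by $\mathcal D_2$ itself. By (9) and Lemma 2, the enumerator does not decrease.

Now start from $\mathcal U=\mathcal C(\mathcal I,\mathbf T)\mathbf G_N^{-1}$ and apply $\sigma_{n-1},\dots,\sigma_0$ in that order. Before $\sigma_\ell$ is applied, the space is a direct sum of subspaces supported on the aligned blocks of length $2^{\ell+1}$. On each block, $\Pi_\ell$ keeps the first half. Thus $\sigma_\ell$ preserves the set of leading indices and produces a direct sum over blocks of length $2^\ell$.

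The final space is spanned by the unit vectors indexed by $\mathcal I$. Its code is $\mathcal C(\mathcal I)$. ∎

**Remark 2.** Letting $z\to0$ recovers the facts that precoding cannot lower the minimum distance [5] or raise the number of words at the original minimum weight [6], [7]. Theorem 3 also shows that precoding never worsens the full union bound on the Gaussian channel. Indeed, for $\gamma>0$,
$$Q(\sqrt{2w\gamma})=\frac1\pi\int_0^{\pi/2}e^{-w\gamma/\sin^2\phi}\,d\phi$$
is a nonnegative mixture of the functions $z^w$.

The next result, due to Samorodnitsky and to Hązła, Samorodnitsky and Sberlo [20], transfers erasure bounds to weight enumerators. Appendix A gives a short proof.

**Proposition 2** ([20]). *If $\mathbf X$ is uniform on a linear code $\mathcal C$, $z\in[0,1]$ and $p=\log(1+z)$, then $\log A(\mathcal C;z)\le h_p(\mathbf X)$.*

**Corollary 2.** *Fix a BMS channel $W$ and $\delta>0$. Every linear code with profile in $\mathcal I_n(s)$, where $\rho_n(s)\le R_0(W)-\delta$, has $P_e\le2^{-2^{\Omega(\sqrt n)}}$ on $W$.*

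*Proof.* Take $z=Z(W)$, so that $p=1-R_0(W)$. Combine (1), Proposition 2 and Theorem 2 with $k=\lfloor\delta\sqrt n\rfloor-1$. ∎

## V. PAC Codes with Short Convolutions

**Theorem 4.** *Let $W$ be a BMS channel. For each $n$, let $\mathcal I\subseteq\mathcal I_n(s_n)$, and let $\mathbf T$ be any linear precoder of memory at most $\nu_n\ge1$. Suppose that*
$$\limsup_n\rho_n(s_n)<I(W),\qquad\log\nu_n=o(\sqrt n).$$
*Then $\mathcal C(\mathcal I,\mathbf T)$ has $P_e\le2^{-2^{\Omega(\sqrt n)}}$ on $W$.*

The theorem covers every fixed convolution, including the polynomial $[1,0,1,1,0,1,1]$ used in [7]. It also covers time-varying convolutions with memory polynomial in $\log N$.

Even a short convolution can introduce very light rows, because adding a small number to an index can cause a long binary carry. We therefore decode in stages, according to the length of the carry.

Fix integers $t\ge0$ and $d\ge1$. For $t+jd\le n$, define
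$$\mathcal F_j=\{i\in[0,N-1]:\mathcal S_i\cap[t,t+jd-1]=\varnothing\}.$$
These sets decrease with $j$, and $\mathcal F_0=[0,N-1]$. By (3), the rows indexed by $\mathcal F_j$ are supported in $\mathcal F_j$. After the $jd$ unused binary digits are deleted from the indices, these rows form $\mathbf G_{2^{n-jd}}$. In particular, $\mathbf u\mathbf G_N$ is supported in $\mathcal F_j$ if and only if $\mathbf u$ is.

**Lemma 3.** *Let $\mathcal I\subseteq\mathcal I_n(s)$, and let $\mathbf T$ have memory at most $2^t$. Suppose that $\mathbf x\in\mathcal C(\mathcal I,\mathbf T)$ is supported in $\mathcal F_j$. Obtain $\tilde{\mathbf x}$ by setting its entries in $\mathcal F_{j+1}$ to zero. Then the restriction of $\tilde{\mathbf x}$ to $\mathcal F_j$ lies in the RM code of length $2^{n-jd}$ with profile $\mathcal I_{n-jd}(s-t-2d)$.*

*Proof.* Write $\mathbf x=\mathbf u\mathbf G_N$ and $\mathbf u=\mathbf v\mathbf T$. Divide the indices into blocks of length $2^{t+jd}$. Then $\mathbf u$ is supported in the first $2^t$ positions of each block.

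We claim that
$$u_i=1,\quad i\notin\mathcal F_{j+1}\quad\Longrightarrow\quad|\mathcal S_i|\ge s-t-d. \tag{10}$$
Let such an $i$ lie in block $m$. Then $2^d$ does not divide $m$, so $m\ge1$ and $|\mathcal S_{m-1}|\le|\mathcal S_m|+d$.

Suppose that $|\mathcal S_m|<s-t-d$. The first $2^t$ indices in each of the blocks $m-1$ and $m$ then have fewer than $s$ ones, so $\mathbf v$ vanishes there. On the rest of block $m-1$, the vector $\mathbf u$ vanishes. Since $\mathbf T$ has unit diagonal and memory at most $2^t$, this forces the remaining entries of $\mathbf v$ in that block to vanish, one after another.

Thus $\mathbf v$ vanishes on $[i-2^t,i]$, giving $u_i=0$, a contradiction. Since $|\mathcal S_i|\ge|\mathcal S_m|$, this proves (10).

For $i\in\mathcal F_j$, let $i'$ be obtained by clearing the digits in $[t+jd,t+(j+1)d-1]$. By (3), setting the entries of $\mathbf g_i$ in $\mathcal F_{j+1}$ to zero gives $\mathbf g_i+\mathbf g_{i'}$. This is zero if $i\in\mathcal F_{j+1}$. For every other $i$ with $u_i=1$, (10) shows that both $i$ and $i'$ have at least $s-t-2d$ ones. ∎

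*Proof of Theorem 4.* By lowering $s=s_n$, we may assume that $\rho_n(s)\to R$ with $0<R<I(W)$. Choose $\delta>0$ with $R+2\delta<I(W)$, and put
$$t=\lceil\log\nu_n\rceil,\qquad d=\lfloor\delta\sqrt n\rfloor.$$
Since $R_0(W)>0$, there is a constant integer $J$ with $Q(Q^{-1}(R)+J\delta)<R_0(W)$.

At stage $j$, the decoder is assumed to know the transmitted word $\mathbf x^*$ outside $\mathcal F_j$. This holds vacuously for $j=0$. The decoder selects a codeword agreeing with these known bits. Its sum $\mathbf x$ with $\mathbf x^*$ is a codeword supported in $\mathcal F_j$. Channel symmetry converts the received symbols into observations of $\mathbf x$.

For $j<J$, the decoder replaces the symbols on $\mathcal F_{j+1}$ by independent simulated outputs for input zero. It now has an observation of $\tilde{\mathbf x}$ on $\mathcal F_j$, and it decodes the RM code of Lemma 3. By (5), that code has rate
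$$\rho_{n-jd}(s-t-2d)\le\rho_n(s-t-2d)\le R+2\delta+o(1).$$
By Proposition 1, the stage fails with probability $2^{-2^{\Omega(\sqrt n)}}$. If it succeeds, $\mathbf x^*$ is known outside $\mathcal F_{j+1}$.

At stage $J$, it remains to decode the subcode supported in $\mathcal F_J$. As a linear code of length $2^{n-Jd}$, it has profile contained in $\mathcal I_{n-Jd}(s)$. By the central limit theorem,
$$\rho_{n-Jd}(s)\to Q(Q^{-1}(R)+J\delta)<R_0(W).$$
Corollary 2 therefore bounds the failure probability of this stage.

Analyze each stage with the true earlier bits supplied. The decoder can fail only if one of these $J+1$ stages fails, so a union bound applies. ML decoding does at least as well. ∎

## VI. PAC Codes with Long Convolutions

Let $V$ be the dispersion of $W$, that is, the variance of its information density under uniform input. It is positive when $0<I(W)<1$.

**Theorem 5.** *Let $W$ be a BMS channel with $0<I(W)<1$, and fix $\varepsilon\in(0,1)$. There is a constant $c$ such that the following holds for all large $N$. Take an RM profile of size*
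$$K=\bigl\lfloor NI(W)-\sqrt{NV}\,Q^{-1}(\varepsilon)-c\bigr\rfloor,$$
*and choose the convolution coefficients $c_1,\dots,c_{N-1}$ independently and uniformly. Then the average ML block error probability of the PAC code is at most $\varepsilon$.*

The proof is given in Appendix B.

**Remark 3.** By the converse in [4], no code with error probability $\varepsilon$ carries more than $K+O(\log N)$ bits. Also, every code of size $2^K$ has $P_e\ge\varepsilon-o(1)$. Markov's inequality then shows that all but a vanishing fraction of the convolutions have $P_e=\varepsilon+o(1)$. This is an asymptotic counterpart of the observation in [3], although it concerns much longer convolutions than those used there.

## VII. Conclusion

The RM rate profile achieves erasure capacity under every precoder, and the proof uses only row weights and the submodularity of entropy. Linear precoding never worsens the union bound. On general BMS channels, PAC codes with this profile achieve capacity for every short convolution and attain the optimal dispersion for almost every convolution of full length.

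It remains open whether every linear precoder achieves capacity with the RM profile on every BMS channel. Corollary 2 reaches the cutoff rate, and Example 2 shows that Lemma 1 does not extend directly. Efficient decoding near capacity also remains open for these codes, except on the BEC, where Gaussian elimination decodes any linear code.

## Appendix

### A. Proof of Proposition 2

Write $h_p(\mathcal C)$ for $h_p(\mathbf X)$. It is the expected dimension of the subcode supported in the erased set. We use induction on the length, the case of length zero being trivial. Let $\mathcal C_0$ and $\mathcal C_1$ be the codes obtained by shortening and puncturing the last coordinate.

If $\mathcal C$ contains the last unit vector, then $\mathcal C=\mathcal C_0\times\mathbb F_2$. Both sides of the claimed inequality exceed their values for $\mathcal C_0$ by $p$.

Otherwise,
$$h_p(\mathcal C)=(1-p)h_p(\mathcal C_0)+p\,h_p(\mathcal C_1).$$
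The set $\mathcal C_1\setminus\mathcal C_0$ is empty or a coset of $\mathcal C_0$. By Lemma 2, there is $\tau\in[0,1]$ such that
$$A(\mathcal C_1;z)=(1+\tau)A(\mathcal C_0;z),\qquad A(\mathcal C;z)=(1+z\tau)A(\mathcal C_0;z).$$
The concave function $(1+\tau)^p$ agrees with $1+z\tau$ at $\tau=0$ and $\tau=1$, so it is at least $1+z\tau$ on $[0,1]$. Hence
$$\log A(\mathcal C;z)\le(1-p)\log A(\mathcal C_0;z)+p\log A(\mathcal C_1;z),$$
and the induction hypothesis completes the proof. ∎

### B. Proof of Theorem 5

Let $L$ be the power of two with $n^2\le L<2n^2$. Put
$$M=N/L^2,\qquad R=K/N=I(W)+O(N^{-1/2}),\qquad K_i=|\mathcal I\cap[i,N-1]|.$$

Let $\mathbf U$ be uniform, and let $\mathbf Y$ be the channel output for $\mathbf U\mathbf G_N$. Write $P_i$ for the conditional density of $\mathbf Y$ given $U_0^{i-1}$, evaluated at $\mathbf Y$. Define
$$\imath_i=\log(P_N/P_i).$$
By channel symmetry, the joint law of the $\imath_i$ is unchanged by conditioning on $\mathbf U=\mathbf 0$. We may therefore assume that the zero codeword is sent, while estimating the $\imath_i$ under uniform input. We count ties as errors.

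*1) Union bound.* There are $2^{K_i-1}$ messages $\mathbf v$ with a given leading index $i\in\mathcal I$. As a polynomial in $\xi$, each is $\xi^i$ times a unit modulo $\xi^N$. Multiplication by the random convolution therefore makes $\mathbf v\mathbf T$ uniform among the vectors with leading index $i$.

These are half of the vectors that vanish before position $i$, so their average likelihood is at most $2P_i$. By Markov's inequality, a given message is at least as likely as the zero word with probability at most $2^{1-\imath_i}$. Conditional on the output, messages with leading index $i$ thus contribute at most
$$2^{K_i-\imath_i} \tag{11}$$
to the error probability. We consider three ranges of $i$.

*2) The range $i\ge N-N/L$.* For every $\mathbf T$, these codewords lie in the code that repeats a word of length $N/L$ exactly $L$ times. By (1), they cause an error with probability at most
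$$(1+Z(W)^L)^{N/L}-1=o(1/N).$$

*3) The range $i\le N/L$.* By iterating (4), the first $N/L$ bits of $\mathbf U$ are in bijection with the parities of $\mathbf U\mathbf G_N$ on the residue classes modulo $N/L$. Given $\mathbf Y$, these parities are independent.

Let $\mu_j$ be the absolute difference between the two posterior probabilities of parity $j$. It is a product of $L$ independent single-symbol biases. Hence $\mathbb E\mu_j=\mu^L$, where $\mu<1$ because $I(W)<1$.

Every value of $U_0^{N/L-1}$ has posterior probability at most $2^{-N/L}\exp(\sum_j\mu_j)$. Summing over extensions and applying Bayes' rule gives
$$P_i/P_0\le\exp\Bigl(\sum_j\mu_j\Bigr)\qquad(i\le N/L).$$
Except with probability $O(N\mu^L)=o(1/N)$, we therefore have $\imath_i\ge\imath_0-1$ throughout this range. The integers $K_i$, $i\in\mathcal I$, are distinct and at most $K$. The terms (11) in this range thus sum to at most $2^{K+2-\imath_0}$.

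*4) The range $N/L<i<N-N/L$.* Let $j$ be the least multiple of $M$ with $j\ge i$. Then $\min(j,N-j)\ge N/L$. We bound $\imath_j$ and $K_j$ separately.

The mean $\mathbb E\imath_j$ is the mutual information of the uniform distribution on $\mathcal C([j,N-1])$. A uniform word of a $k$-dimensional linear code has $k$ independent uniform coordinates. Its mutual information over a BMS channel is therefore at least $k$ times the capacity.

Apply this fact to the two parts of (4). The polarized channels have capacities $I(W^\pm)=I(W)\pm\Delta$, where $\Delta>0$ [1]. For $j\ge N/2$, we obtain $\mathbb E\imath_j\ge(N-j)I(W^+)$. For $j<N/2$, the chain rule gives $\mathbb E\imath_j\ge(N/2-j)I(W^-)+(N/2)I(W^+)$. In both cases,
$$\mathbb E\imath_j\ge(N-j)I(W)+\Delta\min(j,N-j). \tag{12}$$

Each aligned block of length $M$ fixes only $2\log L=O(\log n)$ binary digits. By (5), the density of the RM profile in every such block is within $\eta=O(\log n/\sqrt n)$ of $R$. Counting from either end gives
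$$K_j\le(N-j)R+\eta\min(j,N-j). \tag{13}$$

Since $\mathbf G_N=\mathbf G_{L^2}\otimes\mathbf G_M$, the code $\mathcal C([j,N-1])$ is a direct sum of $M$ identical codes of length $L^2$. Thus $\imath_j$ is a sum of $M$ independent information densities. Each is at most $L^2$ and is below $-\tau$ with probability at most $2^{-\tau}$, so it has variance $O(L^4)$.

By Chebyshev's inequality, $\imath_j\ge\mathbb E\imath_j-M$ for all multiples $j$ of $M$, except with probability $O(L^8/N)$. Also, $\mathbb E[P_i/P_j]\le1$. Hence $\imath_i\ge\imath_j-M$ for all $i$ in this range, except with probability $N2^{-M}$.

Outside these events, (12), (13) and $K_i\le K_j+M$ give, for large $n$,
$$\imath_i-K_i\ge(\Delta-\eta)N/L-O(\sqrt N)-3M\ge2n.$$
The terms (11) in this range then sum to at most $1/N$.

*5) Combining the ranges.* We have shown that
$$\mathbb EP_e\le\mathbb E\min\bigl(1,2^{K+2-\imath_0}\bigr)+o(N^{-1/2}).$$
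The variable $\imath_0$ is a sum of $N$ independent, identically distributed terms with mean $I(W)$, variance $V$ and finite third absolute moment. By the Berry–Esseen theorem, it falls in any unit interval with probability $O(N^{-1/2})$. Summing over the unit intervals above $K+2$ gives
$$\mathbb EP_e\le Q\!\left(\frac{NI(W)-K}{\sqrt{NV}}\right)+O(N^{-1/2}).$$
For large $N$, the implied constant depends only on $W$. A sufficiently large constant $c$ makes the right side at most $\varepsilon$. ∎
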